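\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\fn}{\mathring f}
\newcommand{\uno}{\mathring u_1}
\newcommand{\unt}{\mathring u_2}
\newcommand{\cs}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\kin}{\mathrm{kin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The Sharp Threshold for the VKG System]
{The Sharp Threshold for Global Weak Solutions of the Relativistic Vlasov-Klein-Gordon System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunzinger, Rein, Steinbauer, and Teschl constructed global weak solutions of the three dimensional relativistic Vlasov-Klein-Gordon system under a size restriction on the initial particle density. We find the optimal restriction. It is expressed by a rearrangement invariant functional $\kappa$ which is equivalent to the weak $L^{3/2}$ norm. If $\kappa<1$, there is a global weak solution which satisfies the energy inequality. Every density with $\kappa>1$ majorizes the density of a smooth, compactly supported initial datum for which no such solution exists. We also obtain local weak solutions for data of any size, weak-strong uniqueness, and finite time blow-up of all compactly supported, spherically symmetric classical solutions with negative energy.
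\end{abstract}

\maketitle

\section{Introduction}

When relativistic particles attract each other through a field with a Coulomb type singularity, their kinetic and potential energies scale in the same way under concentration. One therefore expects a critical amount of matter beyond which an ensemble of such particles can collapse. In kinetic theory this picture has been confirmed for spherically symmetric ensembles whose field obeys the Poisson equation. The present paper deals with a field which has its own, hyperbolic dynamics.

Let $f=f(t,x,v)\ge0$ be the phase space density of the particles and $u=u(t,x)$ a real scalar field, where $t\ge0$ and $x,v\in\R^3$. With $\vv:=\sqrt{1+|v|^2}$ and $\hat v:=v/\vv$, the relativistic Vlasov-Klein-Gordon system is
\begin{gather}
\pa_t f+\hat v\cdot\pa_x f-\pa_x u\cdot\pa_v f=0,\label{vl}\\
\pa_t^2u-\Delta u+u=-\rho,\label{kg}\\
\rho(t,x)=\int f(t,x,v)\,dv.\label{rhodef}
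\end{gather}
We prescribe $(f,u,\pa_tu)(0)=(\fn,\uno,\unt)$. Classical solutions conserve the energy
\[
E:=\iint\vv f\,dx\,dv+\frac12\int\bigl[|\pa_tu|^2+|\pa_xu|^2+u^2\bigr]dx+\int\rho u\,dx=:E_K+E_F+E_C,
\]
in which $E_C$ has no sign. For $p\in\,]3/2,\infty]$ and $1/p+1/q=1$ put
\[
N_p(f):=\|f\|_1^{(3-q)/3}\|f\|_p^{q/3}.
\]
Kunzinger, Rein, Steinbauer, and Teschl \cite[Thm.~4.2]{KRST1} proved that finite energy data launch a global weak solution if, for some $p\in[2,\infty]$,
\begin{equation}\label{old}
N_p(\fn)<\frac{\pi}{2q}\,3^{7/3}\Bigl(\frac q{q+3}\Bigr)^{(q+3)/3}.
\end{equation}
This leaves open how far (\ref{old}) can be relaxed, and whether a restriction is needed at all.

We answer both questions for weak solutions which satisfy the natural inequalities for the energy and the $L^2$ norm. Condition (\ref{old}) can be replaced by $\kappa(\fn)<1$, where $\kappa$ depends on the whole distribution function of $\fn$, and the number $1$ cannot be increased; see Theorem~\ref{main}. In particular, the optimal constant in (\ref{old}) is a number $\gamma_p$ determined by a Lane-Emden function. For $p=\infty$ it is about $5.355$ instead of $3.211$, and for $p=2$ about $4.890$ instead of $2.214$. The condition $\kappa(\fn)<1$ also admits data for which all the $N_p(\fn)$ are arbitrarily large. For data of any size we obtain a solution on a time interval determined by a localized version of $\kappa$.

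Most of the work goes into optimality, which takes three steps. First we show that spherically symmetric classical solutions with negative energy break down. The virial identity contains the term $\int u\,x\cdot j\,dx$, where $j$ is the current. In the Poisson case this term is bounded, since $|x||u|$ is controlled by the mass. For a retarded field we have no such bound. Instead we observe that outgoing particles contribute with a favorable sign, and we estimate the rest by the mass flux through outgoing light cones. Secondly, we show that if the angular momenta stay away from zero, a breakdown forces $E_K+E_F$ to become unbounded. Finally, a weak-strong uniqueness argument excludes every global weak solution in our class, symmetric or not.

The functional $\kappa$ is studied in the next section. Section~3 contains the two results on classical solutions. In Section~4 we prove weak-strong uniqueness and then the main theorem.

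Let us place these results in the literature. Local classical solutions of (\ref{vl})--(\ref{rhodef}) and a continuation criterion were obtained in \cite{KRST2}. Weak solutions in two dimensions are treated in \cite{XZ}, and small solutions in \cite{N,Lee}. We know of no earlier improvement of (\ref{old}) and of no blow-up result for this system. The closest work concerns the attractive relativistic Vlasov-Poisson system. Glassey and Schaeffer \cite{GS1} proved blow-up of spherically symmetric solutions with negative energy; the virial method and the condition on angular momenta are taken from there. For that system Kiessling and Tahvildar-Zadeh \cite{KTZ} characterized the sharp $L^p$ thresholds in spherical symmetry by a variational problem, see also \cite{LMR}, and Young \cite{Y} solved this problem. Up to normalization the $\gamma_p$ are these known constants. Rearrangements are used for the stability problem of the same system in \cite{Ri}. We also borrow the compactness method of DiPerna and Lions \cite{DL,R}, the use of energy fluxes through light cones as in \cite{GS2}, the relative energy method \cite{D}, and the localization of a Coulomb energy by averaging over translations \cite{CLY}.

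\section{The threshold functional}

We write $\|\cdot\|_p$ for $L^p$ norms, $\|g\|_\kin:=\iint\vv|g|\,dx\,dv$, and $\rho_g:=\int g\,dv$. Let $\F$ be the set of all $g\ge0$ on $\R^6$ with $\|g\|_\kin+\|g\|_2<\infty$. The usual splitting of the $v$-integral, cf.\ \cite[proof of Lemma~4.1]{KRST1}, gives
\begin{equation}\label{interp}
\|\rho_g\|_{5/4}\le C\|g\|_2^{2/5}\|g\|_\kin^{3/5}.
\end{equation}
Hence $\rho_g\in L^{6/5}$ for $g\in\F$, and the functionals
\[
K(g):=\iint|v|g\,dx\,dv,\qquad D(g):=\frac1{8\pi}\iint\frac{\rho_g(x)\rho_g(y)}{|x-y|}\,dx\,dy
\]
are continuous with respect to $\|\cdot\|_\kin+\|\cdot\|_2$. The potential $\phi_g:=\rho_g*(4\pi|\cdot|)^{-1}$ lies in $\dot H^1$, and
\begin{equation}\label{dual}
\|\pa_x\phi_g\|_2^2=\int\rho_g\phi_g\,dx=2D(g),\qquad
\Bigl|\int\rho_gu\,dx\Bigr|\le\sqrt{2D(g)}\,\|\pa_xu\|_2,\quad u\in\dot H^1.
\end{equation}

For $f,g\in\F$ we say that $f$ majorizes $g$, and write $g\prec f$, if
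\[
\iint(g-s)_+\,dx\,dv\le\iint(f-s)_+\,dx\,dv\quad\text{for all }s\ge0.
\]
This relation is transitive. It holds if $g\le f$, if $g$ and $f$ are equimeasurable, and, by Jensen's inequality, if $g$ is a mollification of $f$. It implies $\|g\|_p\le\|f\|_p$ for all $p\in[1,\infty]$. It also implies $\|g\|_w\le\|f\|_w$ for the weak $L^{3/2}$ norm
\[
\|f\|_w:=\sup_{0<|A|<\infty}|A|^{-1/3}\iint_Af\,dx\,dv\le\|f\|_{3/2},
\]
because $\sup_{|A|=m}\iint_Af=\inf_{s\ge0}\bigl(sm+\iint(f-s)_+\bigr)$. We define
\begin{equation}\label{kappa}
\kappa(f):=\sup\bigl\{D(g)/K(g)\mid 0\ne g\in\F,\ g\prec f\bigr\},\qquad\kappa(0):=0,
\end{equation}
and, for $0<r\le\infty$,
\[
\kappa_r(f):=\sup_{a\in\R^3}\kappa\bigl(f\,1_{\{|x-a|<r\}}\bigr).
\]
Then $\kappa$ is monotone with respect to $\prec$, $\kappa_r$ is nondecreasing in $r$, and $\kappa_\infty=\kappa$.

Next let
\[
\gamma_p:=\inf\bigl\{N_p(g)K(g)/D(g)\mid0\ne g\in\F\cap L^p\bigr\},\qquad p\in\,]3/2,\infty].
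\]
The quotient is invariant under $g\mapsto ag(bx,cv)$ with $a,b,c>0$. Let $\theta$ solve
\[
\theta''+\tfrac2r\theta'+\theta_+^{q+2}=0,\qquad\theta(0)=1,\quad\theta'(0)=0,
\]
let $\xi$ be its zero, and put $\omega:=-\xi^2\theta'(\xi)$. By \cite[Secs.~2--4]{Y}, for $p<\infty$ the infimum is attained at
\[
g_p:=c_q\,(\theta(|x|)-|v|)_+^{q-1},\qquad c_q:=\frac{q(q+1)(q+2)}{8\pi},
\]
and in our normalization
\[
\|g_p\|_1=4\pi\omega,\qquad\|g_p\|_p^p=c_q^{p-1}\frac{q}{3-q}\frac{4\pi\omega^2}{\xi},\qquad
K(g_p)=D(g_p)=\frac3{3-q}\frac{4\pi\omega^2}\xi.
\]
Therefore
\begin{equation}\label{gamma}
\gamma_p^3=2\pi q(q+1)(q+2)\,\omega^{q+1}\Bigl(\frac q{(3-q)\xi}\Bigr)^{q-1}.
\end{equation}
Letting $p\to\infty$ in the inequality $\gamma_pD(g)\le N_p(g)K(g)$ and in the formulas above, we see that (\ref{gamma}) also holds for $p=\infty$, with minimizer $g_\infty=c_1\,1_{\{|v|<\theta(|x|)\}}$. The numbers in the introduction come from the tabulated values $\omega\approx2.01824$ for $q=1$ and $\omega\approx1.79723$, $\xi\approx14.9716$ for $q=2$.

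\begin{lemma}\label{size}
For $f\in\F$ and $p\in\,]3/2,\infty]$,
\[
\kappa(f)\le N_p(f)/\gamma_p\qquad\text{and}\qquad\|f\|_w/\gamma_\infty\le\kappa(f)\le\|f\|_w.
\]
\end{lemma}

\begin{proof}
Let $f\ne0$. The first estimate holds since $g\prec f$ implies $N_p(g)\le N_p(f)$.

Let $a>0$ be the mean of $f$ over a set $A$ of finite measure, and let $A'$ be the dilate of $\{|v|<\theta(|x|)\}$ with $|A'|=|A|$. By Jensen's inequality $g:=a1_{A'}\prec f$, and $D(g)/K(g)=a|A|^{2/3}/\gamma_\infty$. This gives the lower bound.

For the upper bound let $g\prec f$ and $0\le\phi\in\dot H^1$, and let $\phi^*$ be the symmetric decreasing rearrangement of $\phi$. The set $\{(x,v)\mid\phi(x)-|v|>s\}$ has measure $\frac{4\pi}3\|(\phi-s)_+\|_3^3$, and $\|(\phi-s)_+\|_3\le\int_s^\infty|\{\phi>\tau\}|^{1/3}d\tau$. The layer cake formula yields
\begin{align*}
\iint(\phi-|v|)\,g\,dx\,dv
&\le\Bigl(\frac{4\pi}3\Bigr)^{1/3}\|f\|_w\int_0^\infty\tau\,|\{\phi>\tau\}|^{1/3}d\tau\\
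&=\Bigl(\frac{4\pi}3\Bigr)^{2/3}\frac{\|f\|_w}{8\pi}\int\frac{\phi^*(x)^2}{|x|^2}\,dx
\le\frac12\|f\|_w\|\pa_x\phi\|_2^2.
\end{align*}
In the last step we used the inequalities of Hardy and P\'olya-Szeg\H o and $(4\pi/3)^{2/3}<\pi$. For $\phi=\phi_g/\|f\|_w$ this becomes $D(g)\le\|f\|_wK(g)$, by (\ref{dual}).
\end{proof}

All a-priori bounds for weak solutions will come from the following estimate.

\begin{lemma}\label{coercive}
Let $f\in\F$, $0<r\le\infty$, and $\kappa_r(f)\le k$ with $0<k<1$. Then, for every field in $H^1\times L^2$,
\[
(1-\sqrt k)(E_K+E_F)\le E+\frac{\|f\|_1^2}{r\sqrt k}.
\]
\end{lemma}

\begin{proof}
Let $r<\infty$ and $f_a:=f1_{\{|x-a|<r\}}$. Since
\[
\frac{|B_r(x)\cap B_r(y)|}{|B_r|}\ge1-\frac{3|x-y|}{4r},
\]
and since $D(f_a)\le kK(f_a)$ and $\int K(f_a)\,da=|B_r|K(f)$, we have
\[
D(f)\le\frac1{|B_r|}\int D(f_a)\,da+\frac{3\|f\|_1^2}{32\pi r}\le kE_K+\frac{\|f\|_1^2}r.
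\]
For $r=\infty$ the resulting bound holds by definition. By (\ref{dual}), $|E_C|\le D(f)/\sqrt k+\sqrt k\,E_F$, and the assertion follows.
\end{proof}

\section{Spherically symmetric classical solutions}

We call the data \emph{smooth} if $0\le\fn\in\cs^1_c(\R^6)$, $\uno\in\cs^3_c(\R^3)$, and $\unt\in\cs^2_c(\R^3)$. By \cite[Sec.~3]{KRST2} such data launch a unique solution $f\in\cs^1$, $u\in\cs^2$ on a maximal interval $[0,T[$. The function
\[
P(t):=\max\{\vv\mid(x,v)\in\supp f(s),\ 0\le s\le t\}
\]
is finite for $t<T$, and it is unbounded if $T<\infty$. By finite speed of propagation $f(t)$ and $u(t)$ vanish for $|x|\ge R_0+t$, with some $R_0>0$. Let $M:=\|\fn\|_1$ and
\begin{gather*}
j:=\int\hat vf\,dv,\qquad S:=\int(\vv+u)\,\hat vf\,dv-\pa_tu\,\pa_xu,\\
e:=\int(\vv+u)f\,dv+\tfrac12\bigl(|\pa_tu|^2+|\pa_xu|^2+u^2\bigr).
\end{gather*}
Along a characteristic $(X,V)$ of (\ref{vl}),
\begin{equation}\label{particle}
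\frac d{ds}\bigl(\langle V\rangle+u(s,X)\bigr)=\pa_tu(s,X).
\end{equation}
Together with (\ref{kg}) this gives the second of the conservation laws
\begin{equation}\label{local}
\pa_t\rho+\dv j=0,\qquad\pa_te+\dv S=0.
\end{equation}

In this section the data are \emph{spherically symmetric}, that is, invariant under simultaneous rotations of $x$ and $v$. By uniqueness so is the solution, and $|x\times v|$ is constant along characteristics. We write $r=|x|$ and denote radial components by an index $r$. The function $w:=ru$, extended oddly to $r\in\R$, is $\cs^2$ and satisfies
\begin{equation}\label{oned}
\pa_t^2w-\pa_r^2w=-w-r\rho(t,|r|).
\end{equation}
A \emph{light ray} is a function $r(\tau)\ge0$ on a compact interval $I\subset[0,T[$ with constant slope $\sigma=\pm1$. Differentiating $\int_{|x|<r(\tau)}\rho\,dx$ and using (\ref{local}), we get
\begin{equation}\label{massflux}
4\pi\int_I\bigl[r^2(\rho-\sigma j_r)\bigr](\tau,r(\tau))\,d\tau\le M,
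\end{equation}
where the integrand is nonnegative.

\begin{theorem}\label{blowup}
If the data are smooth and spherically symmetric and $E<0$, then $T<\infty$.
\end{theorem}

\begin{proof}
Assume that $T=\infty$. Constants $C$ may depend on the solution, but not on time.

\emph{Step 1: Virial identities.} Define
\[
\mathcal V:=\iint x\cdot v\,f\,dx\,dv-\int\pa_tu\,(x\cdot\pa_xu+u)\,dx,\qquad J:=\int|x|^2e\,dx-\|u\|_2^2.
\]
Integration by parts gives
\begin{align*}
\frac d{dt}\iint x\cdot v\,f&=E_K-\iint\frac f{\vv}-\int\rho\,x\cdot\pa_xu,\\
\frac d{dt}\int\pa_tu\,(x\cdot\pa_xu+u)&=-E_F+\|u\|_2^2-E_C-\int\rho\,x\cdot\pa_xu.
\end{align*}
From this and (\ref{local}),
\begin{equation}\label{virial}
\mathcal V'\le E-\|u\|_2^2,\qquad J'=2\mathcal V+2\int wj_r\,dx.
\end{equation}
Let $Y:=\||x|\pa_xu\|_2^2$ and $H:=\|u\|_2^{1/2}Y^{1/4}$. The estimate $r^mu^2\le2\int_r^\infty y^m|u\,\pa_ru|\,dy$ with $m=3,4$ implies
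\begin{equation}\label{radial}
|w|\le r^{-1/2}H,\qquad r^2|u|\le\||x|u\|_2^{1/2}Y^{1/4}.
\end{equation}
From $3\|u\|_2^2=-2\int u\,x\cdot\pa_xu\,dx$ we get $\|u\|_2^2\le\frac49Y$. Consequently,
\begin{equation}\label{lower}
J\ge\tfrac1{18}Y+\tfrac12\||x|u\|_2^2-M\||x|u\|_2^{1/2}Y^{1/4}\ge\tfrac1{20}Y-C.
\end{equation}

\emph{Step 2: The coupling term.} We claim that
\begin{equation}\label{coupling}
\int_0^t\!\!\int wj_r\,dx\,d\tau\le C(1+t)+C\int_0^tH(\tau)\,d\tau.
\end{equation}
The times $\tau\le3$ contribute at most a constant. By (\ref{radial}) the region $r\ge1$ contributes at most $M\int_0^tH$. So let $3\le\tau\le t$ and $0\le r\le1$. Choose an even function $\chi\in\cs_c^\infty(]{-2},2[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. By (\ref{oned}),
\[
(\pa_t^2-\pa_r^2)(\chi w)=-\chi r\rho-\Gamma,\qquad\Gamma:=(\chi-\chi'')w+2\pa_r(\chi'w).
\]
We apply d'Alembert's formula at $(\tau,r)$. The data of $\chi w$ do not contribute, since they are odd and supported in $]{-2},2[$, while $r-\tau\le-2$ and $r+\tau\ge2$. The right hand side is odd as well, so that
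\[
w(\tau,r)=-\frac12\int_0^\tau\!\!\int_{|s-(\tau-r)|}^{r+\tau-s}\bigl(\chi(y)\,y\rho(s,y)+\Gamma(s,y)\bigr)\,dy\,ds=:-W-W_1,
\]
where $W$ contains $\rho$ and $W_1$ contains $\Gamma$. Only times $s\ge\tau-3$ contribute. We integrate the derivative in $\Gamma$, note that $\chi'$ vanishes on $[0,1]$, and use (\ref{radial}). This gives $|W_1|\le C\int_{\tau-3}^\tau H$, so the contribution of $W_1$ to (\ref{coupling}) is at most $C\int_0^tH$. Moreover,
\[
0\le W(\tau,r)\le G(\tau-r),\qquad G(\zeta):=\frac12\int_0^t\!\!\int_{|s-\zeta|}^\infty y\rho(s,y)\,dy\,ds,
\]
and $\int_\R G\,d\zeta=\int_0^t\int_0^\infty y^2\rho\,dy\,ds=Mt/(4\pi)$. Since $W\rho\ge0$,
\[
-Wj_r\le W(\rho-j_r)\le G(\tau-r)(\rho-j_r).
\]
We integrate first along the outgoing rays $\tau-r=\zeta$. By (\ref{massflux}),
\[
-\int_3^t\!\!\int_{|x|\le1}Wj_r\,dx\,d\tau\le M\int_\R G\,d\zeta=\frac{M^2t}{4\pi},
\]
and (\ref{coupling}) is proved.

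\emph{Step 3: Conclusion.} By (\ref{virial}), (\ref{lower}), and (\ref{coupling}),
\[
\tfrac1{20}Y(t)+2\int_0^t(t-s)\|u(s)\|_2^2\,ds\le Et^2+C(1+t)+C\int_0^tH(s)\,ds.
\]
Integration over $t\in[0,t_1]$ yields
\begin{multline*}
\int_0^{t_1}\Bigl(\tfrac1{20}Y+(t_1-s)^2\|u\|_2^2\Bigr)ds\\
\le\tfrac13Et_1^3+C(1+t_1^2)+C\int_0^{t_1}(t_1-s)H\,ds.
\end{multline*}
Now $(t_1-s)H=Y^{1/4}\bigl((t_1-s)^2\|u\|_2^2\bigr)^{1/4}(t_1-s)^{1/2}$. By Young's inequality the last term above is at most the left hand side plus $Ct_1^2$. Hence $0\le\frac13Et_1^3+C(1+t_1^2)$ for all $t_1>0$, which contradicts $E<0$.
\end{proof}

The next result shows that the breakdown is visible in the energy norm.

\begin{theorem}\label{cont}
Let the data be smooth and spherically symmetric, with $x\times v\ne0$ on $\supp\fn$. If $T<\infty$, then $E_K+E_F$ is unbounded on $[0,T[$.
\end{theorem}

\begin{proof}
Assume that $T<\infty$ and that $E_K+E_F$ is bounded. We show that $P$ is bounded, which is a contradiction. Constants may depend on the data, on $T$, and on the assumed bound. There is $\ell>0$ such that $r|v|\ge|x\times v|\ge\ell$ on $\supp f(t)$. Since $u(t)$ is radial and bounded in $H^1$, we have $|w|\le C$ and $|u|\le Cr^{-1/2}$. In particular,
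\begin{equation}\label{usmall}
|u(t,x)|\le C|v|^{1/2}\le\tfrac12\vv+C\quad\text{on }\supp f(t).
\end{equation}

\emph{Step 1: The field.} By (\ref{usmall}), $\int|e|\,dx\le C$. The argument for (\ref{massflux}) therefore gives $\int_Ir^2(e-\sigma S_r)\,d\tau\le C$ along every light ray. Here
\[
e-\sigma S_r=\int(\vv+u)(1-\sigma\hat v_r)f\,dv+\tfrac12(\pa_tu+\sigma\pa_ru)^2+\tfrac12u^2.
\]
With (\ref{usmall}) and (\ref{massflux}) it follows that $\int_Ir^2\int(\vv-\sigma v_r)f\,dv\,d\tau\le C$. On $\supp f(\tau)$,
\[
\vv-\sigma v_r\ge\frac{\vv^2-v_r^2}{2\vv}\ge\frac{\ell^2}{2r^2P(\tau)}.
\]
Hence $\int_I\rho(\tau,r(\tau))P(\tau)^{-1}d\tau\le C$, and so
\begin{equation}\label{ray}
\int_Ir(\tau)\rho(\tau,r(\tau))\,d\tau\le C\max_{\tau\in I}r(\tau)P(\tau).
\end{equation}
Put $Q(t):=2+\int_0^tP(s)\,ds$. By (\ref{oned}), $(\pa_tw\pm\pa_rw)(t,r)$ equals a bounded data term minus the integral of $w+r\rho$ along the line $\tau\mapsto(\tau,r\pm(t-\tau))$. The function $|r\pm(t-\tau)|$ consists of at most two light rays. Since $P$ is nondecreasing, $|r\pm(t-\tau)|P(\tau)\le rP(t)+Q(t)$. Thus (\ref{ray}) gives
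\begin{equation}\label{field}
|\pa_tw(t,r)|+|\pa_rw(t,r)|\le C\bigl(rP(t)+Q(t)\bigr),\qquad r\ge0.
\end{equation}

\emph{Step 2: The characteristics.} Fix $t<T$ and write $P=P(t)$, $Q=Q(t)$. Suppose that $P>\Lambda Q$, where $\Lambda\ge P(0)$ is a large constant. There are a characteristic $(X,V)$ in the support of $f$ and times $t_1<t_2\le t$ such that
\[
\langle V(t_1)\rangle=P/2,\qquad\langle V(t_2)\rangle=P,\qquad P/2\le\langle V\rangle\le P\ \text{ on }[t_1,t_2].
\]
Let $L:=|X\times V|\ge\ell$, so that $L^2+(X\cdot V)^2=|X|^2|V|^2$. We use $r\pa_ru=\pa_rw-u$, (\ref{usmall}), and (\ref{field}). On $[t_1,t_2]$ they imply
\begin{align*}
\frac d{ds}\arsinh\frac{X\cdot V}L&=\frac1{|X||V|}\Bigl(\frac{|V|^2}{\langle V\rangle}-|X|\,\pa_ru\Bigr)\\
&\ge\frac1{|X|}\Bigl(\frac{|V|}{\langle V\rangle}-C\,\frac{Q+P^{1/2}}P\Bigr)-C\ge\frac1{2|X|}-C,
\end{align*}
provided $\Lambda$ is sufficiently large, independently of $t$. Since $|X\cdot V|/L\le CP$, we obtain $\int_{t_1}^{t_2}|X|^{-1}ds\le C\log P$. Now (\ref{particle}), (\ref{usmall}), and (\ref{field}) yield
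\[
\frac P2\le CP^{1/2}+C\int_{t_1}^{t_2}\Bigl(P(s)+\frac Q{|X(s)|}\Bigr)ds\le CP^{1/2}+CQ\log P.
\]
Hence $P\le CQ\log P$. This implies $P\le CQ^2$ and then $P\le CQ\log Q$. The last estimate is also true if $P\le\Lambda Q$. Therefore $Q'\le CQ\log Q$ on $[0,T[$, so $Q$ and $P$ are bounded.
\end{proof}

\section{Weak solutions}

Let $\fn\in\F$, $\uno\in H^1(\R^3)$, and $\unt\in L^2(\R^3)$. We call $(f,u)$ an \emph{admissible weak solution} on $[0,T[$ with these data if the following holds:
\begin{itemize}
\item[(i)] The map $t\mapsto(f,u,\pa_tu)(t)\in L^2(\R^6)\times H^1(\R^3)\times L^2(\R^3)$ is weakly continuous and attains the data at $t=0$. Moreover, $f\ge0$, and $E_K+E_F$ is bounded on compact subintervals of $[0,T[$.
\item[(ii)] The system (\ref{vl})--(\ref{rhodef}) holds in the sense of distributions.
\item[(iii)] $E(t)\le E(0)$ and $\|f(t)\|_2\le\|\fn\|_2$ for all $t\in[0,T[$.
\end{itemize}
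No symmetry is required. The following lemma connects such solutions with those of the previous section.

\begin{lemma}\label{ws}
An admissible weak solution with smooth data coincides with the classical solution as long as both exist.
\end{lemma}

\begin{proof}
Let $(f,u)$ be the weak and $(\bar f,\bar u)$ the classical solution, and let both exist on $[0,T_0]$. Constants may depend on $T_0$ and on both solutions. Put $g:=f-\bar f$, $U:=u-\bar u$, and $\mathcal L:=\pa_t+\hat v\cdot\pa_x-\pa_x\bar u\cdot\pa_v$. By (i), (ii), and approximation,
\begin{equation}\label{test}
\iint(g\varphi)(t)\,dx\,dv=\int_0^t\!\!\iint\bigl(g\,\mathcal L\varphi-f\,\pa_xU\cdot\pa_v\varphi\bigr)\,dx\,dv\,ds
\end{equation}
for every $\varphi\in\cs^1$ which is bounded, has bounded derivatives, and vanishes for large $|v|$. Note that $f\,\pa_xU$ is integrable on $\R^3\times B_R$ for every $R$.

First take $\varphi=\bar f$. We have $\mathcal L\bar f=0$ and $\int\bar f\,\pa_v\bar f\,dv=0$. Since $\|f(t)\|_2\le\|\bar f(t)\|_2$,
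\begin{equation}\label{ltwo}
\|g(t)\|_2^2\le-2\iint(g\bar f)(t)\,dx\,dv\le C\int_0^t\|g\|_2\|\pa_xU\|_2\,ds.
\end{equation}

Let $h:=\vv+\bar u$, so that $\mathcal Lh=\pa_t\bar u$. Choose $R>2\sup|\bar u|$ such that $\bar f=0$ for $|v|\ge R$, and let $b:=\sup|\pa_x\bar u|$. Put $\chi:=\chi_0(|v|-bt)$, where $\chi_0$ is smooth and nonincreasing, equals $1$ on $]{-\infty},R]$, and vanishes on $[R+1,\infty[$. Then $\mathcal L\chi\ge0$. On the support of $1-\chi$ we have $g=f\ge0$ and $h\ge\vv/2$. Hence $gh\,\mathcal L\chi\ge0$, and (\ref{test}) with $\varphi=\chi h$ gives
\begin{equation}\label{low}
\iint(\chi hg)(t)\ge\int_0^t\Bigl(\iint\chi g\,\pa_t\bar u-\int\bar\jmath\cdot\pa_xU-C\|g\|_2\|\pa_xU\|_2\Bigr)ds.
\end{equation}
Next let
\[
B:=\int\bigl(\pa_t\bar u\,\pa_tU+\pa_x\bar u\cdot\pa_xU+\bar uU+\bar\rho U\bigr)dx.
\]
We test the equation $\pa_t^2U-\Delta U+U=-\rho_g$ with $\pa_t\bar u$, which is $\cs^1$ and compactly supported. Using the equation for $\bar u$ and $\pa_t\bar\rho=-\dv\bar\jmath$, we find
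\begin{equation}\label{cross}
B(t)=\int_0^t\!\!\int\bigl(\bar\jmath\cdot\pa_xU-\rho_g\,\pa_t\bar u\bigr)dx\,ds.
\end{equation}
Let $E_F(U)$ denote the field energy of $U$. The classical solution conserves energy, so (iii) implies
\[
\iint hg\,dx\,dv+B+E_F(U)+\int\rho_gU\,dx\le0.
\]
We insert (\ref{low}) and (\ref{cross}); the terms with $\bar\jmath$ cancel. With
\[
Z_0:=\iint(1-\chi)\vv f\,dx\,dv,\qquad Z:=Z_0+E_F(U)+\|g\|_2^2
\]
the result is
\begin{equation}\label{rel}
\tfrac12Z_0+E_F(U)\le\iint|g||U|\,dx\,dv+C\int_0^tZ\,ds.
\end{equation}
We split the first integral on the right at $|v|=R+1+bT_0+4|U(t,x)|$. Since $U$ is bounded in $H^1$,
\[
\iint|g||U|\,dx\,dv\le\tfrac14Z_0+C\|g\|_2\bigl(\|U\|_2^2+\|U\|_5^5\bigr)^{1/2}\le\tfrac14Z_0+\tfrac12E_F(U)+C\|g\|_2^2.
\]
Together with (\ref{ltwo}) and (\ref{rel}) this gives $Z(t)\le C\int_0^tZ\,ds$. As $Z$ is bounded, Gronwall's lemma shows that $Z=0$.
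\end{proof}

We can now state the main result. Recall that $\kappa$ and $\gamma_p$ are given by (\ref{kappa}) and (\ref{gamma}).

\begin{theorem}\label{main}
Let $\fn\in\F$, $\uno\in H^1(\R^3)$, $\unt\in L^2(\R^3)$, and
\[
T_*:=\sup\{r>0\mid\kappa_r(\fn)<1\}.
\]
\begin{itemize}
\item[{\rm(a)}] $T_*>0$, and there is an admissible weak solution on $[0,T_*[$. It satisfies $\pa_t\rho+\dv j=0$ in the sense of distributions, and $\|f(t)\|_1=\|\fn\|_1$ and $f(t)\prec\fn$ for every $t$. In particular, $\|f(t)\|_p\le\|\fn\|_p$ for all $p\in[1,\infty]$.
\item[{\rm(b)}] If $\kappa(\fn)<1$, then the solution is global, and
\[
E_K(t)+E_F(t)\le\frac{E(0)}{1-\kappa(\fn)^{1/2}},\qquad t\ge0.
\]
This applies if $N_p(\fn)<\gamma_p$ for some $p\in\,]3/2,\infty]$, or if $\|\fn\|_w<1$.
\item[{\rm(c)}] If the data are smooth and spherically symmetric with $x\times v\ne0$ on $\supp\fn$, then the solution is classical on $[0,T_*[$ and unique among admissible weak solutions.
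\item[{\rm(d)}] For every $F\in\F$ with $\kappa(F)>1$ there are data in $\cs_c^\infty$ with $0\le\fn\prec F$ which have no global admissible weak solution. In particular, none of the constants $\gamma_p$ in {\rm(b)} can be increased.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} The condition $\kappa(\fn)<1$ implies no bound on any $N_p(\fn)$. Indeed, let $z=(x,v)$ and $\fn=c|z|^{-4}1_{\{1<|z|<R\}}$. For a small $c>0$ we have $\|\fn\|_w<1$ for all $R$, whereas $\inf_pN_p(\fn)\ge\|\fn\|_{3/2}\to\infty$ as $R\to\infty$.

If $N_p(\fn)=\gamma_p$ and the spatial support of $\fn$ is unbounded, then $T_*=\infty$ as well. For in this case the supremum of the mass in balls of a fixed radius $r$ is less than $\|\fn\|_1$, so that $\kappa_r(\fn)<1$. Beyond what follows from (a) we do not decide the borderline case $\kappa(\fn)=1$. Part (d) makes no claim about distributional solutions which violate (iii).

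\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{size}, $\kappa_r(\fn)\le\sup_a\|\fn1_{\{|x-a|<r\}}\|_{3/2}$. This tends to $0$ as $r\to0$, since $\int\fn^{3/2}dv\in L^1(\R^3)$. Hence $T_*>0$.

\emph{Step 1: Approximation.} Let $\fn_n$ be the convolution of $\fn1_{\{|z|\le n\}}$ with a standard mollifier on $\R^6$ supported in the ball of radius $1/n$. Then $\fn_n\prec\fn$, and $\fn_n\to\fn$ with respect to $\|\cdot\|_\kin+\|\cdot\|_2$. Choose $\cs_c^\infty$ functions with $(\mathring u_{1,n},\mathring u_{2,n})\to(\uno,\unt)$ in $H^1\times L^2$. Let $d_n$ be an even standard mollifier on $\R^3$ supported in $B_{1/n}(0)$, and $\delta_n:=d_n*d_n$.

We use the following facts from \cite[Thm.~3.1, Lemma~3.2 and its proof]{KRST1}. The system with $\rho*\delta_n$ in place of $\rho$ in (\ref{kg}) has a global classical solution $(f_n,u_n)$ with data $(\fn_n,\mathring u_{1,n}*\delta_n,\mathring u_{2,n}*\delta_n)$. One has $u_n=\tilde u_n*d_n$ for a field $\tilde u_n$ with data $(\mathring u_{1,n}*d_n,\mathring u_{2,n}*d_n)$, and
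\[
\tilde E_n:=\|f_n(t)\|_\kin+E_F(\tilde u_n(t))+\int\rho_nu_n\,dx
\]
is independent of $t$.

By (\ref{interp}), $\tilde E_n\to E(0)$. Since $E_F(u_n)\le E_F(\tilde u_n)$, the energy $E_n(t)$ of $(f_n,u_n)$ satisfies
\begin{equation}\label{en}
E_n(t)\le\tilde E_n=E(0)+o(1).
\end{equation}

\emph{Step 2: Bounds.} Fix $T_0<T_*$, and choose $r>0$ and $k\in\,]0,1[$ such that $\kappa_{T_0+2r}(\fn)\le k$. The characteristic flow preserves measure, and $|\hat v|<1$. Hence $f_n(t)\prec\fn$, and for $t\le T_0$, $n\ge1/r$, and $a\in\R^3$,
\[
f_n(t)1_{\{|x-a|<r\}}\prec\fn_n1_{\{|x-a|<T_0+r\}}\prec\fn1_{\{|x-a|<T_0+2r\}}.
\]
Thus $\kappa_r(f_n(t))\le k$. By Lemma~\ref{coercive}, (\ref{en}), and (\ref{interp}), the quantities
\[
\|f_n(t)\|_\kin,\quad\|f_n(t)\|_2,\quad\|\rho_n(t)\|_{5/4},\quad\|u_n(t)\|_{H^1},\quad\|\pa_tu_n(t)\|_2
\]
are bounded uniformly in $n$ and $t\le T_0$. In addition,
\begin{equation}\label{tight}
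\sup_n\int_{|x|>R+T_0}\rho_n(t)\,dx\le\sup_n\int_{|x|>R}\rho_n(0)\,dx\to0\quad\text{as }R\to\infty.
\end{equation}

\emph{Step 3: The limit.} By the equations, the pairings of $f_n(t)$, $u_n(t)$, and $\pa_tu_n(t)$ with a fixed test function are uniformly Lipschitz on $[0,T_0]$. The Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence such that
\[
(f_n,u_n,\pa_tu_n)(t)\rightharpoonup(f,u,\pa_tu)(t)\quad\text{in }L^2\times H^1\times L^2\text{ for every }t<T_*,
\]
with a limit satisfying (i). By (\ref{tight}) and the bound on $\|f_n(t)\|_\kin$, also $f_n(t)\rightharpoonup f(t)$ in $L^1$. So mass is conserved, and $\rho_n(t)$, $j_n(t)$ converge weakly in $L^1\cap L^{5/4}$ to the density and current of $f(t)$. This yields (\ref{kg}), (\ref{rhodef}), and the continuity equation. The functionals $g\mapsto\iint(g-s)_+$ are convex and continuous on $L^1$, whence $f(t)\prec\fn$.

By Rellich's theorem $u_n(t)\to u(t)$ in $L^5_{\mathrm{loc}}$. By (\ref{tight}) and interpolation, the $L^{6/5}$ norm of $\rho_n(t)$ outside a large ball is uniformly small. Therefore $\int\rho_nu_n\,dx\to\int\rho u\,dx$ for every $t$. As $E_K$ and $E_F$ are weakly lower semicontinuous, (\ref{en}) gives $E(t)\le E(0)$. This proves (iii).

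For the Vlasov equation we use the averaging lemma \cite{DL,R}: if $h,h_0,h_1\in L^2(\R\times\R^3\times B_R)$ satisfy $\pa_th+\hat v\cdot\pa_xh=h_0+\dv_vh_1$, and if $\psi\in\cs_c^\infty(B_R)$, then
\[
\Bigl\|\int h\psi\,dv\Bigr\|_{H^{1/4}(\R\times\R^3)}\le C_{R,\psi}\bigl(\|h\|_2+\|h_0\|_2+\|h_1\|_2\bigr).
\]
As in \cite{KRST1} let $\beta_m(s):=s/(1+s/m)$. The function $\beta_m(f_n)$ solves the same Vlasov equation as $f_n$ and is bounded by $m$. After a cut-off in time, the lemma shows that for fixed $m$ the sequence $\int\beta_m(f_n)\psi\,dv$ is relatively compact in $L^2_{\mathrm{loc}}(]0,T_*[\times\R^3)$. Furthermore,
\[
\|f_n(t)-\beta_m(f_n(t))\|_2=\|\fn_n-\beta_m(\fn_n)\|_2\to0\quad\text{as }m\to\infty,
\]
uniformly in $n$, because $(\fn_n)$ converges in $L^2$. Hence $\int f_n\psi\,dv\to\int f\psi\,dv$ strongly in $L^2_{\mathrm{loc}}$. Since $\pa_xu_n$ converges weakly in $L^2_{\mathrm{loc}}$, we can pass to the limit in (\ref{vl}) for test functions of the form $\varphi(t,x)\psi(v)$. These span a dense set, so (a) is proved.

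\emph{Step 4: Parts {\rm(b)} and {\rm(c)}.} If $\kappa(\fn)<1$, then $T_*=\infty$ and $\kappa(f(t))\le\kappa(\fn)$. Thus (b) follows from (iii), Lemma~\ref{coercive} with $r=\infty$, and Lemma~\ref{size}.

In the situation of (c), suppose that the classical solution has life span $T<T_*$. By Lemma~\ref{ws} it agrees on $[0,T[$ with the solution from (a), so $E_K+E_F$ is bounded on $[0,T[$. This contradicts Theorem~\ref{cont}. Hence $T\ge T_*$, and Lemma~\ref{ws} gives (c).

\emph{Step 5: Part {\rm(d)}.} Choose $g\prec F$ with $D(g)>K(g)$. We first replace $g(x,\cdot)$, for each $x$, by its symmetric decreasing rearrangement. This preserves $D$ and does not increase $K$. Then we rearrange $g(\cdot,v)$ for each $v$. This preserves $K$. It does not decrease $D$, by Riesz's inequality \cite[Thm.~3.7]{LL} applied to each pair $g(\cdot,v)$, $g(\cdot,v')$. The new function is equimeasurable with the old one and depends only on $|x|$ and $|v|$.

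Next we restrict it to a large ball in $\R^6$, mollify with a radial kernel, and multiply by a smooth cut-off function of $|x\times v|^2$ which vanishes near $0$. These operations preserve spherical symmetry and the relation $g\prec F$, and they can be made to change $g$ arbitrarily little in $\|\cdot\|_\kin+\|\cdot\|_2$. So we may assume that $g\in\cs_c^\infty$ is spherically symmetric, that $x\times v\ne0$ on $\supp g$, and that still $D(g)>K(g)$.

Approximating $\phi_g$ in $\dot H^1$ and using (\ref{dual}), we find a radial $\phi\in\cs_c^\infty(\R^3)$ with
\[
-\eta:=K(g)+\tfrac12\|\pa_x\phi\|_2^2-\int\rho_g\phi\,dx<0.
\]
For $\lambda>0$ define
\[
\fn(x,v):=g(\lambda x,v/\lambda),\qquad\uno(x):=-\lambda\phi(\lambda x),\qquad\unt:=0.
\]
Then $\fn\prec F$, and since $\vv\le1+|v|$,
\[
E\le-\eta\lambda+\|g\|_1+\frac1{2\lambda}\|\phi\|_2^2<0
\]
for large $\lambda$. By Theorems~\ref{blowup} and \ref{cont} the classical solution has a finite life span $T$, and $E_K+E_F$ is unbounded on $[0,T[$. By Lemma~\ref{ws} and (i), no admissible weak solution exists on a longer interval.

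Finally, given $\gamma>\gamma_p$, let $F$ be a multiple of $g_p$ with $\gamma_p<N_p(F)<\gamma$. Then $\kappa(F)\ge D(F)/K(F)=N_p(F)/\gamma_p>1$, and the data just constructed satisfy $N_p(\fn)\le N_p(F)<\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLY} J.~G.~Conlon, E.~H.~Lieb, H.-T.~Yau, The $N^{7/5}$ law for charged bosons, \emph{Commun. Math. Phys.} {\bf116} (1988), 417--448.

\bibitem{D} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} {\bf70} (1979), 167--179.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, Global weak solutions of Vlasov-Maxwell systems, \emph{Commun. Pure Appl. Math.} {\bf42} (1989), 729--757.

\bibitem{GS1} R.~Glassey, J.~Schaeffer, On symmetric solutions of the relativistic Vlasov-Poisson system, \emph{Commun. Math. Phys.} {\bf101} (1985), 459--473.

\bibitem{GS2} R.~Glassey, J.~Schaeffer, On the ``one and one-half dimensional'' relativistic Vlasov-Maxwell system, \emph{Math. Methods Appl. Sci.} {\bf13} (1990), 169--179.

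\bibitem{KTZ} M.~K.-H.~Kiessling, A.~S.~Tahvildar-Zadeh, On the relativistic Vlasov-Poisson system, \emph{Indiana Univ. Math. J.} {\bf57} (2008), 3177--3207.

\bibitem{KRST1} M.~Kunzinger, G.~Rein, R.~Steinbauer, G.~Teschl, Global weak solutions of the relativistic Vlasov-Klein-Gordon system, \emph{Commun. Math. Phys.} {\bf238} (2003), 367--378; arXiv:math/0209303.

\bibitem{KRST2} M.~Kunzinger, G.~Rein, R.~Steinbauer, G.~Teschl, On classical solutions of the relativistic Vlasov-Klein-Gordon system, \emph{Electron. J. Differential Equations} {\bf2005}, No.~01, 1--17.

\bibitem{Lee} H.~Lee, Asymptotic behavior of small solutions to the Vlasov-Klein-Gordon system in high dimensions, arXiv:2603.28438.

\bibitem{LMR} M.~Lemou, F.~M\'ehats, P.~Rapha\"el, Stable self-similar blow up dynamics for the three dimensional relativistic gravitational Vlasov-Poisson system, \emph{J. Amer. Math. Soc.} {\bf21} (2008), 1019--1063.

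\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{N} T.~T.~Nguyen, A new framework for particle-wave interactions, preprint, 2024.

\bibitem{R} G.~Rein, Global weak solutions to the relativistic Vlasov-Maxwell system revisited, \emph{Commun. Math. Sci.} {\bf2} (2004), 145--158.

\bibitem{Ri} C.~Rigault, Stability of isotropic steady states for the relativistic Vlasov-Poisson system, arXiv:1303.6140.

\bibitem{XZ} M.~Xiao, X.~Zhang, Global weak solutions for the relativistic Vlasov-Klein-Gordon system in two dimensions, \emph{Bull. Korean Math. Soc.} {\bf55} (2018).

\bibitem{Y} B.~Young, Optimal $\mathfrak L^\beta$-control for the global Cauchy problem of the relativistic Vlasov-Poisson system, \emph{Transport Theory Statist. Phys.} {\bf40} (2011); arXiv:1011.2265.

\end{thebibliography}

\end{document}
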